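\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{A gauge-free proof of boundary regularity\\ for stationary biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $u$ be a stationary biharmonic map from a bounded smooth domain in $\R^n$, $n\ge5$, into a closed manifold, with smooth Dirichlet data. Gong, Lamm and Wang proved that if $u$ obeys a boundary monotonicity inequality, then it is smooth up to the boundary off a closed set of $H^{n-4}$-measure zero. We give a short proof in which the Coulomb gauge is replaced by a tangent vector field solving a linear problem. The same decay argument covers interior and boundary points, and no earlier regularity theorem for biharmonic maps is assumed.
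\end{abstract}

\section{Introduction}

This note gives a new proof of the boundary partial regularity theorem of Gong, Lamm and Wang \cite{GLW} for extrinsic biharmonic maps.

Let $n\ge5$, let $\Omega\subset\R^n$ be a bounded smooth domain, and let $N\subset\R^L$ be a compact smooth submanifold without boundary.\footnote{The introduction of \cite{GLW} says $C^3$ and its abstract says smooth. We follow the abstract, since the final bootstrap to $C^\infty$ differentiates the equation arbitrarily often.} Write $\mathbb P(p)$ for the orthogonal projection of $\R^L$ onto $T_pN$. A map $u\in W^{2,2}(\Omega,N)$ is \emph{biharmonic} if it is critical for $\int_\Omega|\Delta u|^2$ under variations in the target, that is,\footnote{The variations give (\ref{eq}) for $\zeta=\mathbb P(u)\eta$ with $\eta\in C_0^\infty(\Omega,\R^L)$. For general $\zeta$, approximate $\zeta$ in $W^{2,2}$ by uniformly bounded such $\eta$ and use (\ref{GN}).}
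\begin{equation}\label{eq}
\int_\Omega\Delta u\cdot\Delta\zeta=0\qquad\text{for all }\zeta\in W_0^{2,2}\cap L^\infty(\Omega,\R^L)\text{ with }\zeta\in T_uN\text{ a.e.}
\end{equation}
It is \emph{stationary} if it is also critical under the variations $u(x+sY(x))$, $Y\in C_0^\infty(\Omega,\R^n)$.

Interior partial regularity of stationary biharmonic maps is due to Chang, Wang and Yang \cite{CWY} for spheres and to Wang \cite{W} for general targets. Struwe \cite{S} gave another proof, following the gauge method of Rivi\`ere and Struwe \cite{RS}. All of these works rest on a monotonicity formula. To state it, put
\[
f^x(y)=(y-x)\cdot\nabla f(y),\qquad \Phi_f(x,r)=r^{4-n}\int_{\Omega\cap B_r(x)}|\nabla^2f|^2,
\]
\[
A_f(x;r,R)=\int_{\Omega\cap(B_R(x)\setminus B_r(x))}\Big(\frac{|\nabla f^x|^2}{|y-x|^{n-2}}+(n-2)\frac{|f^x|^2}{|y-x|^n}\Big)dy,
\]
and, with $\partial_r$ the radial derivative from $x$,
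\begin{align*}
b_f(x,r)&=2r^{3-n}\int_{\Omega\cap\partial B_r(x)}\big(2|\partial_rf|^2-2|\nabla f|^2-r\,\nabla f\cdot\partial_r\nabla f\big),\\
c_f(x,r)&=2r^{4-n}\int_{\Omega\cap\partial B_r(x)}\big(\Delta f\cdot\partial_rf-\nabla f\cdot\partial_r\nabla f\big).
\end{align*}
By \cite{CWY} and Angelsberg \cite{An}, a stationary biharmonic map satisfies
\begin{equation}\label{intmono}
R^{4-n}\int_{B_R(x)}|\Delta u|^2-r^{4-n}\int_{B_r(x)}|\Delta u|^2=4A_u(x;r,R)+b_u(x,R)-b_u(x,r)
\end{equation}
for all $x\in\Omega$ and a.e.\ $0<r<R<\dist(x,\partial\Omega)$.

Now let $\Omega_\delta=\{x\in\Ob:\dist(x,\partial\Omega)<\delta\}$ and $\phi\in C^\infty(\Omega_\delta,N)$, and impose the Dirichlet condition
\begin{equation}\label{bc}
u=\phi,\qquad\partial_\nu u=\partial_\nu\phi\qquad\text{on }\partial\Omega.
\end{equation}
For $n=4$, boundary regularity was obtained by Lamm and Wang \cite{LW}. For $n\ge5$, the theorem of \cite{GLW} concerns the following class.

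\begin{definition}
A stationary biharmonic map $u$ satisfying (\ref{bc}) is \emph{globally stationary} if there are $R_0,C>0$ such that $v=u-\phi$ satisfies
\[
\Phi_v(x,r)+4A_v(x;r,R)+e^{Cr}(b_v+c_v)(x,r)\le CRe^{CR}+e^{CR}(\Phi_v+b_v+c_v)(x,R)
\]
for all $x\in\partial\Omega$ and a.e.\ $0<r<R\le R_0$.
\end{definition}

Only the size of the surface terms will matter. Both $|b_f|$ and $|c_f|$ are bounded by a multiple of
\[
S_f(x,r)=\int_{\Omega\cap\partial B_r(x)}\big(r^{4-n}|\nabla f||\nabla^2f|+r^{3-n}|\nabla f|^2\big).
\]
Hence a globally stationary map satisfies, for some $C_0$, all $x\in\partial\Omega$ and a.e.\ $0<r<R\le R_0$,
\begin{equation}\label{bdmono}
\Phi_v(x,r)+A_v(x;r,R)\le C_0\big(R+\Phi_v(x,R)+S_v(x,R)+S_v(x,r)\big).
\end{equation}

\begin{theorem}\label{main}
Let $u\in W^{2,2}(\Omega,N)$ be a stationary biharmonic map satisfying \eqref{bc} and \eqref{bdmono}, for instance a globally stationary one. Then there is a closed set $\Sigma\subset\Ob$ with $H^{n-4}(\Sigma)=0$ such that $u\in C^\infty(\Ob\setminus\Sigma,N)$.
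\end{theorem}

\begin{remark}
For globally stationary maps this is \cite[Theorem 1.2]{GLW}. Hypothesis (\ref{bdmono}) also covers the form of the inequality stated in \cite[\S2]{Maz}, where $b_v$ has the opposite sign. Altuntas \cite{Al} derived a related inequality for variationally biharmonic maps. Mazowiecka \cite{Maz} and Altuntas and Scheven \cite{AS} went on to prove full boundary regularity for certain classes of maps, quoting the $\epsilon$-regularity result of \cite{GLW}.
\end{remark}

The proof in \cite{GLW} rewrites the equation with an antisymmetric potential, passes to a Coulomb gauge in Morrey spaces, and estimates Riesz potentials in Morrey and weak Morrey spaces. It also invokes the interior theorem and the higher regularity results of \cite{LW}. We use none of these. We test (\ref{eq}) with $\psi X$, where $\psi$ is a scalar function and $X$ is a bounded \emph{tangent} field whose Laplacian is \emph{normal}. The critical term $\psi\,\Delta X\cdot\Delta u$ then involves only the normal part of $\Delta u$, which is $O(|\nabla u|^2)$. The resulting bound on $\Delta^2u$ closes into a scalar recursion that gives $C^{1,1/2}$ regularity directly. Apart from textbook analysis, the only results we quote are (\ref{intmono}) and the pointwise bound (\ref{green}) for the Green function of $\Delta^2$. Both are also used in \cite{GLW}.

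Several ideas are borrowed. The use of the Green function at the boundary comes from \cite{GLW}. Testing with well-chosen tangent fields goes back to H\'elein \cite{H}, although our fields need not be orthonormal or even independent. Their boundedness is a form of Kato's inequality; compare Rivi\`ere's bounded solutions of linear systems with antisymmetric potential \cite{R}, and Moser's work on intrinsic biharmonic maps \cite{Mo}. The summation over scales in \S3 is Hedberg's device \cite{He}. The estimate of Lemma \ref{morrey} appears, for a flat boundary and the inequality of \cite{Al}, in \cite[Lemma 2.3]{AS}, where it is proved by ideas of Struwe and Moser. We obtain it instead by comparing several centers, as in the cone splitting of \cite{CN,BL}.

In \S2 we construct $X$ and estimate $\Delta^2u$. In \S3 we show that a small Morrey norm implies smoothness. In \S4 we obtain this smallness from monotonicity and prove the theorem.

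We use the following conventions. Extend $\phi$ across $\partial\Omega$, project onto $N$, and cut off. We may then assume that $\phi\in C_0^\infty(\R^n,\R^L)$ and that $\phi$ is $N$-valued near $\partial\Omega$. Extend $v=u-\phi\in W_0^{2,2}(\Omega)$ by zero and put $u=v+\phi$ on $\R^n$. Decrease $R_0\le1$ so that (\ref{bdmono}) is unaffected and $u$ is $N$-valued on $B_{R_0}(x)$ for every $x\in\Ob$. We write $P=\mathbb P(u)$ and $Q=I-P$, and sum over repeated indices. The notation $a\les b$ means $a\le Cb$, where $C$ depends only on $n,\Omega,N,\phi,R_0,C_0$. On the unit ball $B$ we have the Gagliardo--Nirenberg inequality
\begin{equation}\label{GN}
\|\nabla f\|_4^2\les\|f\|_\infty\big(\|f\|_\infty+\|\nabla^2f\|_2\big).
\end{equation}
In particular $W^{2,2}\cap L^\infty$ is an algebra.

\section{Derivation of a quadratic estimate for $\Delta^2u$}

The first lemma is linear, and needs no smallness assumption.

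\begin{lemma}\label{field}
Let $P\in W^{2,2}(B,\R^{L\times L})$ be a field of orthogonal projections with $\|\nabla^2P\|_2\le\Lambda$, and put $\mu=\|\nabla P\|_4$. For each unit vector $\xi\in\R^L$ there is $X\in W^{2,2}(B,\R^L)$ such that
\begin{gather}
PX=X,\qquad P\Delta X=0,\qquad|X|\le1,\qquad\|X\|_{W^{2,2}}\le C,\label{X1}\\
\|X-P\xi\|_{W^{1,2}}\le C\mu,\qquad\|P\nabla X\|_2\le C\mu^2,\label{X2}
\end{gather}
where $C=C(n,L,\Lambda)$.
\end{lemma}

\begin{proof}
Let $Q=I-P$, let $\bar P$ be the mean of $P$ over $B$, and put $X_0=P\bar P\xi$. Then $|X_0|\le1$, and (\ref{GN}) gives $\mu\le C$ and $\|X_0\|_{W^{2,2}}\le C$.

For $\lambda>0$, let $X=X_\lambda$ be the unique minimizer of
\[
\int_B\big(|\nabla X|^2+\lambda|QX|^2\big)\qquad\text{in }X_0+W_0^{1,2}(B,\R^L).
\]
Replacing $X$ by $X/\max\{1,|X|\}$ increases neither term, so $|X|\le1$. The Euler--Lagrange equation is $\Delta X=\lambda QX$. By (\ref{GN}) and the $W^{2,2}$ estimate for the Dirichlet Laplacian,
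\[
\|\nabla X\|_4^2+\|X\|_{W^{2,2}}\le C(1+\|\Delta X\|_2).
\]
Since $QX=Q(X-X_0)$ vanishes on $\partial B$, and $Q\Delta X=\Delta X$, we have
\[
0\ge\lambda\int_BQX\cdot\Delta(QX)=\int_B\Delta X\cdot\big(\Delta X+2(\partial_iQ)\partial_iX+(\Delta Q)X\big).
\]
Hence $\|\Delta X\|_2\le C\|\nabla X\|_4+C\le C\|\Delta X\|_2^{1/2}+C$. So $X_\lambda$ is bounded in $W^{2,2}$, uniformly in $\lambda$. As $P\Delta X_\lambda=0$ and $QX_\lambda=\lambda^{-1}\Delta X_\lambda$, a weak limit $X$ along a sequence $\lambda\to\infty$ satisfies (\ref{X1}).

Differentiating $P^2=P$ gives $P(\partial_iP)P=0$, so $P\partial_iX_0=P(\partial_iP)(\bar P-P)\xi$. Poincar\'e's inequality $\|P-\bar P\|_4\le C\mu$ now shows that $X_0$ satisfies (\ref{X2}). The difference $W=X-X_0\in W_0^{1,2}$ satisfies $W=PW$ and $W\cdot\Delta X=0$. Therefore
\[
\|\nabla W\|_2^2=\int_BPW\cdot\Delta X_0=-\int_B\big(\partial_iW\cdot P\partial_iX_0+(\partial_iP)W\cdot\partial_iX_0\big)\le C\mu^2\|W\|_{W^{1,2}}.
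\]
Thus $\|W\|_{W^{1,2}}\le C\mu^2$, and (\ref{X2}) follows for $X$.
\end{proof}

We measure $\Delta^2v$ on a ball by duality. For $x\in\Ob$ and $t>0$, let $\mathcal T(x,t)$ be the set of scalar functions $\psi\in C^\infty(\Ob)$ supported in $B_t(x)$ such that
\[
\psi=|\nabla\psi|=0\ \text{ on }\partial\Omega,\qquad|\nabla^j\psi|\le t^{2-j}\ \text{ for }0\le j\le3.
\]
Define
\[
\kappa(x,t)=\sup_{\psi\in\mathcal T(x,t)}t^{-n}\Big|\int_\Omega\Delta v\,\Delta\psi\Big|.
\]
Trivially,
\begin{equation}\label{triv}
\kappa(x,t)\les t^{-n}\int_{B_t(x)}|\Delta v|\les t^{-2}\,\Phi_v(x,t)^{1/2}.
\end{equation}
The equation gives a second bound, in which no second derivatives appear.

\begin{lemma}\label{key}
Let $u$ satisfy \eqref{eq} and \eqref{bc}. If $x\in\Ob$, $t\le R_0$ and $\Phi_v(x,t)\le1$, then
\[
\kappa(x,t)\les1+\Big(t^{-n}\int_{B_t(x)}|\nabla v|^4\Big)^{1/2}.
\]
\end{lemma}

\begin{proof}
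Rescale $B_t(x)$ to $B$, keeping the names $\Omega,u,v,\phi$, and put $m=t+\|\nabla v\|_{L^4(B)}$. We must show that
\begin{equation}\label{goal}
\Big|\int\xi\cdot\Delta v\,\Delta\psi\Big|\les m^2\qquad\text{for }|\xi|=1,\ \psi\in\mathcal T(0,1),
\end{equation}
where integrals are taken over $\Omega\cap B$. After rescaling, $|\nabla\phi|\les t$, $|\nabla^2\phi|\les t^2$ and $\|\nabla^2v\|_2\le1$. By (\ref{GN}) and the chain rule,
\[
\|\nabla u\|_4+\|\nabla P\|_4\les m\les1,\qquad\|\nabla^2u\|_2+\|\nabla^2P\|_2\les1.
\]
Differentiating $Q\partial_iu=0$ gives
\begin{equation}\label{normal}
Q\Delta u=(\partial_iP)\partial_iu,\qquad\text{so}\qquad\|Q\Delta u\|_2\les m^2.
\end{equation}
Take $X$ from Lemma \ref{field} and split $\xi=X+Q\xi+Y$, where $Y=P\xi-X$.

The field $\zeta=\psi X$ is admissible in (\ref{eq}). We have $\Delta\zeta=X\Delta\psi+Z$ with $Z=2\partial_i\psi\,\partial_iX+\psi\Delta X$, and Lemma \ref{field} gives $\|Z\|_2\les1$ and $\|PZ\|_2\les m^2$. Hence
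\[
\Big|\int X\cdot\Delta u\,\Delta\psi\Big|=\Big|\int Z\cdot\Delta u\Big|\le\|PZ\|_2\|\Delta u\|_2+\|Z\|_2\|Q\Delta u\|_2\les m^2.
\]
By (\ref{normal}), also $|\int Q\xi\cdot\Delta u\,\Delta\psi|\les m^2$. Since $|\Delta\phi|\les m^2$, both bounds remain true with $v$ in place of $u$. Finally, $\nabla v$ vanishes on $\partial\Omega$, so
\[
\Big|\int Y\cdot\Delta v\,\Delta\psi\Big|=\Big|\int\partial_i(Y\Delta\psi)\cdot\partial_iv\Big|\les\|Y\|_{W^{1,2}}\|\nabla v\|_2\les m^2.
\]
The three bounds add up to (\ref{goal}).
\end{proof}

\section{Boundary decay lemma}

The point $x_0$ in the next lemma may lie in the interior or on the boundary. Stationarity is not used in this section.

\begin{lemma}\label{decay}
There is $\epsilon_0\in(0,1)$ with the following property. Let $u$ satisfy \eqref{eq} and \eqref{bc}, let $x_0\in\Ob$, and suppose that for some $R>0$
\begin{equation}\label{small}
\Phi_v(x,t)\le\epsilon_0^2\qquad\text{for all }x\in\Ob\cap B_{2R}(x_0),\ 0<t\le2R.
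\end{equation}
Then $u$ is smooth on a neighborhood of $x_0$ in $\Ob$.
\end{lemma}

\begin{proof}
Call the numbers $2^j$, $j\in\mathbb Z$, dyadic. All sums over radii run through dyadic values. We may assume that $R$ is dyadic and $2R\le R_0$.

\medskip\noindent\emph{Step} 1. \emph{Recovering $v$ from $\kappa$.}
Let $G$ be the Green function of $\Delta^2$ on $\Omega$, with $G(x,\cdot)=|\nabla_yG(x,\cdot)|=0$ on $\partial\Omega$. Since $\Omega$ is smooth and $n\ge5$, $G$ is smooth on $\Ob\times\Ob$ off the diagonal, and
\begin{equation}\label{green}
|\nabla_x^j\nabla_y^kG(x,y)|\le C(\Omega,j,k)\,|x-y|^{4-n-j-k}\qquad\text{for all }j,k\ge0.
\end{equation}
This is Krasovski\u\i's estimate \cite{K}; see also \cite[Theorem B.2]{DS}. Choose $\chi\in C_0^\infty((\frac14,1))$ with $\sum_t\chi(\rho/t)=1$ for $\rho>0$, and set
\[
G_t(x,y)=\chi\Big(\frac{|x-y|}t\Big)G(x,y),\qquad v_t(x)=\int_\Omega\Delta_yG_t(x,y)\,\Delta v(y)\,dy.
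\]
Each $v_t$ is smooth on $\Ob$, and $v_t=0$ for large $t$. We have $v=\sum_tv_t$ in $W^{1,2}(\Omega)$. Indeed, for $v\in C_0^\infty(\Omega)$ this is Green's representation formula. It extends to $W_0^{2,2}(\Omega)$ by density, because (\ref{green}) and Young's inequality give $\|v_t\|_{W^{1,2}}\les t\|\Delta v\|_2$.

If $|\beta|=j\le4$, then by (\ref{green}) a fixed small multiple of $t^{n+j-2}\partial_x^\beta G_t(x,\cdot)$ belongs to $\mathcal T(x,t)$. Therefore
\begin{equation}\label{pieces}
|\nabla^jv_t(x)|\les t^{2-j}\kappa(x,t)\qquad\text{for }x\in\Ob,\ 0\le j\le4.
\end{equation}

\noindent\textbf{Claim.} \emph{Let $k\in\{1,2,3\}$. If $\kappa(x,t)\le Ct^{k-3/2}$ for all $x\in\Ob$ near $x_0$ and all small $t$, then $v$ is $C^{k,1/2}$ near $x_0$ in $\Ob$.}

\smallskip
Indeed, near $x_0$ we have $|\nabla^jv_t|\le Ct^{1/2}$ for $j\le k$ and $|\nabla^{k+1}v_t|\le Ct^{-1/2}$. So the series converges there in $C^k$, and
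\[
|\nabla^kv(x)-\nabla^kv(x')|\le C\sum_t\min\{t^{1/2},|x-x'|t^{-1/2}\}\le C|x-x'|^{1/2}.
\]

\medskip\noindent\emph{Step} 2. \emph{Decay of $\kappa$.}
For dyadic $r\le R$ put
\[
U_r=\Ob\cap B_{R+r}(x_0),\qquad K(r)=\sup\{t\,\kappa(x,t)^{1/2}:\ x\in U_r,\ 0<t\le r\}.
\]
By (\ref{triv}) and (\ref{small}), $K(r)\les\sqrt{\epsilon_0}$.

Fix a dyadic $r\le R/2$, a point $x\in U_r$, and $t\le r$. Let $M$ be the Hardy--Littlewood maximal function of $|\Delta v|\mathbf 1_{B_{2t}(x)}$, and put $h=M+\epsilon_0t^{-2}$. The maximal theorem in $L^2$ and (\ref{small}) give
\begin{equation}\label{h}
\Big(t^{-n}\int_{B_t(x)}h^2\Big)^{1/2}\les\epsilon_0t^{-2}.
\end{equation}
Let $y\in\Omega\cap B_t(x)$, so that $y\in U_{2r}$. For dyadic $s\le R$ we have the two bounds
\[
\kappa(y,s)\les h(y),\qquad\kappa(y,s)\le s^{-2}K(\max\{s,2r\})^2.
\]
The first follows from (\ref{triv}), using $M$ when $s\le t$ and (\ref{small}) when $s>t$. The second is the definition of $K$. Also, $\sum_{s>R}s\kappa(y,s)\le C_R$ by (\ref{triv}), where $C_R$ denotes constants that may depend on $R$ and $u$. By (\ref{pieces}), for a.e.\ such $y$,
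\begin{align*}
|\nabla v(y)|\les\sum_ss\,\kappa(y,s)
&\les\sum_{s\le r}\min\Big\{s\,h(y),\frac{K(2r)^2}s\Big\}+\sum_{2r\le s\le R}\frac{K(s)^2}s+C_R\\
&\les K(2r)\,h(y)^{1/2}+\sum_{2r\le s\le R}\frac{K(s)^2}s+C_R.
\end{align*}
Insert this into Lemma \ref{key} and use (\ref{h}):
\[
t\,\kappa(x,t)^{1/2}\les t+t\Big(t^{-n}\int_{B_t(x)}|\nabla v|^4\Big)^{1/4}\les\sqrt{\epsilon_0}\,K(2r)+\sum_{2r\le s\le R}\frac rsK(s)^2+C_Rr.
\]
Taking the supremum over $x$ and $t$, and recalling that $K\les\sqrt{\epsilon_0}$, we obtain
\begin{equation}\label{rec}
K(r)\le C_1\sqrt{\epsilon_0}\sum_{2r\le s\le R}\frac rsK(s)+C_Rr,
\end{equation}
with $C_1$ independent of $u$, $x_0$, $R$ and $\epsilon_0$.

Choose $\epsilon_0$ so that $12C_1\sqrt{\epsilon_0}\le1$, and let $H=\max\{2C_R,R^{-3/4}K(R)\}$. Since $\sum_{j\ge1}2^{-j/4}<6$, downward induction in (\ref{rec}) gives $K(r)\le Hr^{3/4}$ for all dyadic $r\le R$. Thus $\kappa(x,t)\le Ct^{-1/2}$ near $x_0$. By the Claim, $v$ is $C^{1,1/2}$ near $x_0$.

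\medskip\noindent\emph{Step} 3. \emph{Higher regularity.}
From now on constants may depend on $u$ and $x_0$, the point $x\in\Ob$ is close to $x_0$, and $t$ is small. For $\zeta\in W_0^{2,2}\cap L^\infty(\Omega,\R^L)$, apply (\ref{eq}) to $P\zeta=\zeta-Q\zeta$. With (\ref{normal}) this gives
\begin{equation}\label{div}
\int_\Omega\Delta v\cdot\Delta\zeta=\int_\Omega\big(F_2\cdot\Delta\zeta+F_1\cdot\nabla\zeta+F_0\cdot\zeta\big),
\end{equation}
where
\[
F_2=(\partial_iP)\partial_iu-\Delta\phi,\qquad F_1=-2(\nabla P)\Delta u,\qquad F_0=-(\Delta P)\Delta u.
\]
By Step 2, near $x_0$ we have $F_2\in C^{0,1/2}$, $|F_1|\le C(1+|\Delta v|)$ and $|F_0|\le C(1+|\Delta v|^2)$.

Let $\ell$ be the first-order Taylor polynomial of $v$ at $x$ if $B_{2t}(x)\subset\Omega$, and let $\ell=0$ otherwise. In the second case $v$ and $\nabla v$ vanish at a point of $\partial\Omega\cap B_{2t}(x)$. So in both cases
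\[
|v-\ell|+t|\nabla(v-\ell)|\le Ct^{3/2}\qquad\text{on }B_{2t}(x).
\]
Let $\eta\in C_0^\infty(B_{2t}(x),[0,1])$ equal $1$ on $B_t(x)$, with $|\nabla^j\eta|\le Ct^{-j}$ for $j\le2$. Then $\zeta=\eta^4(v-\ell)$ is admissible in (\ref{div}), and
\[
|\Delta\zeta-\eta^4\Delta v|+|\nabla\zeta|\le Ct^{-1/2}\eta^2,\qquad|\zeta|\le Ct^{3/2}\eta^4.
\]
Thus $J=t^{-n}\int\eta^4|\Delta v|^2$ satisfies $J\le Ct^{-1/2}(1+J^{1/2})+Ct^{3/2}J$. For small $t$ it follows that
\[
t^{-n}\int_{B_t(x)}|\Delta v|^2\le J\le Ct^{-1}.
\]

Next take $\zeta=\psi\xi$ in (\ref{div}), with $\psi\in\mathcal T(x,t)$ and $|\xi|=1$. Since $\int_\Omega\Delta\psi=0$, we may replace $F_2$ by $F_2-F_2(x)$. We obtain
\[
\kappa(x,t)\le C\big(t^{1/2}+t\cdot t^{-1/2}+t^2\cdot t^{-1}\big)\le Ct^{1/2},
\]
so $v$ is $C^{2,1/2}$ near $x_0$ by the Claim. Now $F_0$ is bounded and $\tilde F=F_1-\nabla F_2$ is $C^{0,1/2}$. The right side of (\ref{div}) equals $\int_\Omega(\tilde F\cdot\nabla\zeta+F_0\cdot\zeta)$. Since $\int_\Omega\nabla\psi=0$, we may replace $\tilde F$ by $\tilde F-\tilde F(x)$, which gives $\kappa(x,t)\le Ct^{3/2}$. So $v$ is $C^{3,1/2}$ near $x_0$.

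Finally, (\ref{div}) now expresses $\Delta^2v$ as a smooth function of $(x,v,\nabla v,\nabla^2v,\nabla^3v)$ near $x_0$. By Schauder theory \cite{ADN}, if $w\in W_0^{2,2}(\Omega)$ and $\Delta^2w\in C^{k,1/2}(\Ob)$, then $w\in C^{k+4,1/2}(\Ob)$. Apply this for $k=0,1,2,\dots$ to products of $v$ with cut-off functions supported in a fixed neighborhood of $x_0$. This shows that $v$ is smooth there.
\end{proof}

\section{Proof of Theorem \ref{main}}

Put
\[
\Psi_f(x,r)=r^{2-n}\int_{\Omega\cap B_r(x)}|\nabla f|^2,\qquad E_f=\Phi_f+\Psi_f.
\]
For $r\le1$ we have $E_u\les E_v+r^2$ and $E_v\les E_u+r^2$. Define
\[
\Sigma=\Big\{x\in\Ob:\ \limsup_{r\downarrow0}E_v(x,r)>0\Big\}.
\]
If $g\in L^1(\R^n)$, then $r^{4-n}\int_{B_r(x)}|g|\to0$ as $r\downarrow0$ for $H^{n-4}$-a.e.\ $x$ \cite[\S2.4.3]{EG}. Take $g=|\nabla^2v|^2+|\nabla v|^4$ and use H\"older's inequality to see that $H^{n-4}(\Sigma)=0$. In particular, $\Omega\setminus\Sigma$ is dense in $\Omega$, and $\partial\Omega\setminus\Sigma$ is dense in $\partial\Omega$.

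\begin{lemma}\label{morrey}
Under the hypotheses of Theorem \ref{main}, there is $R_1\in(0,R_0]$ such that
\[
E_v(z,r)\les E_v(z,R)+R\qquad\text{for all }z\in\Ob,\ 0<r\le R\le R_1.
\]
\end{lemma}

\begin{proof}
Write $D=E_v(z,R)+R$. The estimate is trivial for $r\ge R/16$, so let $r<R/16$. We first treat two cases:
\begin{itemize}
\item[(i)] $B_R(z)\subset\Omega$. Here put $f=u$ and $Z=B_r(z)$.
\item[(ii)] $z\in\partial\Omega$. Here put $f=v$ and $Z=\partial\Omega\cap B_r(z)$.
\end{itemize}
Let $x\in Z$ and $\rho<R/8$. By the Cauchy--Schwarz inequality, the mean of $S_f(x,\cdot)$ over $(\rho,2\rho)$ is $\les(\Psi_fE_f)^{1/2}(x,2\rho)$. Likewise its mean over $(R/4,R/2)$ is $\les D$. Average (\ref{intmono}) in case (i), or (\ref{bdmono}) in case (ii), over inner radii in $(\rho,2\rho)$ and outer radii in $(R/4,R/2)$. This gives
\begin{equation}\label{avg}
A_f(x;2\rho,R/4)\les D+(\Psi_fE_f)^{1/2}(x,2\rho),
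\end{equation}
and in case (ii) we may add $\Phi_v(x,\rho)$ to the left side.

If $x\notin\Sigma$, letting $\rho\to0$ gives $A_f(x;0,R/4)\les D$. Since $B_{2r}(z)\subset B_{3r}(x)\subset B_{R/4}(x)$, it follows that
\[
r^{-n}\int_{B_{2r}(z)}\big(r^2|\nabla f^x|^2+|f^x|^2\big)\les D.
\]
The left side is continuous in $x$, so this holds for every $x\in Z$. Rescale $B_r(z)$ to the unit ball and note that $f^0-f^x=x\cdot\nabla f$. Then
\begin{equation}\label{split}
\|f^0\|_{W^{1,2}(B_2)}+\|x\cdot\nabla f\|_{W^{1,2}(B_2)}\les\sqrt D\qquad\text{for each fixed }x\in Z.
\end{equation}
In case (i), $Z$ contains all vectors of length $\frac12$. So $E_u(z,r)\les D$, and the lemma follows in this case.

In case (ii), if $R_1$ is small in terms of $\Omega$, the rescaled set $Z$ contains $n-1$ nearly orthogonal vectors of length nearly $\frac12$. Rotate so that they span $\{y_n=0\}$. By (\ref{split}), the functions
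\[
\partial_1v,\ \dots,\ \partial_{n-1}v\qquad\text{and}\qquad y_n\partial_nv=v^0-\sum_{j<n}y_j\partial_jv
\]
have $W^{1,2}(B_2)$ norms $\les\sqrt D$. Let $g=\eta\,\partial_nv$, where $\eta\in C_0^\infty(B_2)$ is fixed and equals $1$ on $B$. Integration by parts gives $\int|g|^2=2\int g\cdot\partial_n(y_ng)$, and so
\[
\|g\|_2\le2\|\partial_n(y_ng)\|_2\les\sqrt D.
\]
In the original variables, we have shown that $\Psi_v(z,r)\les D$ for all $r\le R$. Now (\ref{avg}), with $x=z$ and $\rho=r$, gives $E_v(z,r)\les D+(D\,E_v(z,2r))^{1/2}$. Hence
\[
E_v(z,r)\le CD+\tfrac12E_v(z,2r)\qquad\text{for }r<R/16.
\]
Iterating until the radius reaches $R/16$ settles case (ii).

There remain the points $z$ with $0<d=\dist(z,\partial\Omega)<R$. If $d\ge R/4$, case (i) gives $E_v(z,r)\les E_v(z,d)+d\les D$. If $d<R/4$, let $z'$ be a nearest boundary point and put $\rho=\max\{r,d\}$. By case (i), which is needed only if $r<d$, and then by case (ii),
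\[
E_v(z,r)\les E_v(z,\rho)+R\les E_v(z',2\rho)+R\les E_v(z',R/2)+R\les D.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $x_0\in\Ob\setminus\Sigma$. For $x\in\Ob\cap B_{2R}(x_0)$ and $t\le2R\le R_1$, Lemma \ref{morrey} gives
\[
\Phi_v(x,t)\les E_v(x,2R)+R\les E_v(x_0,4R)+R.
\]
The right side tends to $0$ with $R$, so (\ref{small}) holds for small $R$. By Lemma \ref{decay}, $u$ is smooth on a neighborhood of $x_0$ in $\Ob$. Such a neighborhood does not meet $\Sigma$. Thus $\Sigma$ is closed and $u\in C^\infty(\Ob\setminus\Sigma,N)$. We have already seen that $H^{n-4}(\Sigma)=0$.
\end{proof}

\end{document}
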